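\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{letterthm}[1]{\begin{trivlist}\item[\hskip\labelsep\textbf{Theorem #1.}]}{\end{trivlist}}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbf{h}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title{Positivity and self-duality for Hopf monoids in species}
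\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected Hopf monoid in species is positively self-dual if it has a basis in which the product and coproduct share the same nonnegative real structure constants. Marberg asked for a classification when the constants are integers, as a counterpart of Zelevinsky's theorem on Hopf algebras. We solve this problem, and then develop a structure theory with no integrality assumption.

We identify positively self-dual Hopf monoids with a class of exchangeable random structures. Each has a canonical filtration, whose length determines its rate of growth. If the dimensions are $2^{o(n^2)}$, then positivity forces integrality, and the basis consists of labeled set partitions. If there are finitely many primitive basis elements up to relabeling, then any faster growth has the form $2^{\Theta(n^k)}$ for an integer $k$, or exceeds all such rates.

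Finally, suppose that the only primitive basis element is a point and that the dimensions are $2^{o(n^3)}$. We reconstruct a finite group from the structure constants and show that the basis consists of switching classes of edge-colored complete graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

We work over $\mathbb R$ and use the language of Aguiar and Mahajan \cite{AM}. A \emph{connected Hopf monoid} $\h$ attaches a vector space $\h[I]$ to every finite set $I$, functorially in bijections, with $\h[\varnothing]=\mathbb R$. It has a product and a coproduct
\[
\nabla_{S,T}:\h[S]\otimes\h[T]\to\h[S\sqcup T],\qquad
\Delta_{S,T}:\h[S\sqcup T]\to\h[S]\otimes\h[T],
\]
which are natural, (co)associative, (co)unital, and compatible in the sense of \eqref{hopf} below. We abbreviate $\nabla_{S,T}(x\otimes y)$ to $xy$, and $\h[\{1,\dots,n\}]$ to $\h[n]$. A \emph{basis} $\rP$ is a choice of bases $\rP[I]$ of the spaces $\h[I]$, preserved by bijections, with $\rP[\varnothing]=\{1\}$.

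Marberg \cite{Mar} calls $\h$ \emph{freely self-dual} in the basis $\rP$ if every $\rP[I]$ is finite and a single family of numbers $c^\gamma_{\alpha\beta}$ satisfies
\[
\alpha\beta=\sum_\gamma c^\gamma_{\alpha\beta}\,\gamma
\qquad\text{and}\qquad
\Delta_{S,T}(\gamma)=\sum_{\alpha,\beta}c^\gamma_{\alpha\beta}\,\alpha\otimes\beta
\]
for $\alpha\in\rP[S]$, $\beta\in\rP[T]$ and $\gamma\in\rP[S\sqcup T]$. It is \emph{strongly self-dual} (SSD) if moreover each product $\alpha\beta$ is a basis element. We call $\h$ \emph{positively self-dual} (PSD) if it is freely self-dual and all the $c^\gamma_{\alpha\beta}$ are nonnegative real numbers. The basis is part of the data, and isomorphisms of PSD Hopf monoids must preserve it.

The model for this definition is a theorem of Zelevinsky \cite{Zel}. A graded connected Hopf algebra with a self-dual basis and nonnegative \emph{integer} structure constants is a tensor product of copies of the algebra of symmetric functions, with its Schur basis. Marberg posed the corresponding classification problem for species \cite[\S1.2]{Mar}, in the hope of an equally detailed theory. He settled the SSD case, where the answer is the first of the following examples.

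\begin{example}\label{partitions}
Let $\rQ$ be a species of finite sets with $\rQ[\varnothing]=\varnothing$. A \emph{$\rQ$-labeled partition} of $I$ is a set partition in which each block $B$ carries an element of $\rQ[B]$. These objects form a species $\cS(\rQ)$. It is the basis of an SSD Hopf monoid whose product is disjoint union.
\end{example}

\begin{example}\label{graphs}
Fix $0<t<1$ and take as basis the simple graphs on $I$. Multiply a graph on $S$ by a graph on $T$ by inserting edges between $S$ and $T$ in all possible ways. Give weight $\sqrt t$ to each inserted edge and weight $\sqrt{1-t}$ to each omitted one. Together with the adjoint coproduct, this defines a PSD Hopf monoid.
\end{example}

\begin{example}\label{switching}
A \emph{switching datum} $(C,\tau,G)$ consists of a finite probability space $C$ whose points have positive mass, a measure-preserving involution $\tau$, and a group $G$ of measure-preserving permutations of $C$. We require $G$ to commute elementwise with $\tau G\tau$, and write $\bar g=\tau g\tau$.

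A \emph{coloring} of the complete graph on $I$ is a family of elements $x_{ij}\in C$, for $i\ne j$, with $x_{ji}=\tau x_{ij}$. Colorings carry the product measure, and $G^I$ acts on them by
\[
(g\cdot x)_{ij}=g_i\,\bar g_j\,x_{ij}.
\]
The orbits are the \emph{switching classes}. Write $p(\gamma)$ for the mass of a class $\gamma$. The switching classes form the basis of a PSD Hopf monoid $\h(C,\tau,G)$, in which
\begin{equation}\label{constants}
c^\gamma_{\alpha\beta}=\sqrt{\frac{p(\gamma)}{p(\alpha)p(\beta)}}
\end{equation}
if $\gamma$ restricts to $\alpha$ and $\beta$, and $c^\gamma_{\alpha\beta}=0$ otherwise (Proposition \ref{examples}). Example \ref{graphs} is the case $|C|=2$, $\tau=1$, $G=1$. If $C$ is a finite group, with $\tau$ its inversion and $G=C$ acting by left multiplication, we get switching classes of gain graphs \cite{Zas}.
\end{example}

\subsection{Outline}

Let $\h$ be PSD. An \emph{atom} is an element of $\rP[I]$, with $I\ne\varnothing$, that is killed by $\Delta_{S,T}$ whenever $S$ and $T$ are both nonempty. The atoms form a species $\rQ$. Marberg's problem turns out to have a short solution, which we give in Section \ref{prelim}.

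\begin{letterthm}{A}(See Theorem \ref{integral}.)
A PSD Hopf monoid with integer structure constants is SSD, and its basis is isomorphic to $\cS(\rQ)$.
\end{letterthm}

Thus the integral theory contains nothing beyond Example \ref{partitions}. The rest of the paper treats real structure constants, where much more happens. Section \ref{random} translates the problem into probability.

\begin{letterthm}{B}(See Theorem \ref{dictionary}.)
PSD Hopf monoids with atoms $\rQ$ correspond to \emph{quasirandom structures} on $\rQ$. Such a structure attaches a finite probability space $\Omega[X]$ to each $\rQ$-labeled partition $X$. The product becomes multiplication of random variables, the coproduct becomes conditional expectation, and the structure constants are given by \eqref{constants}.
\end{letterthm}

The axioms of a Hopf monoid mention only set partitions. Our main structural result is that in the PSD case they produce a compatible projection for every simplicial complex.

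\begin{letterthm}{C}(See Theorems \ref{complexes} and \ref{bounded} and Corollary \ref{tower}.)
A quasirandom structure extends canonically to finite probability spaces $\Omega[K]$, indexed by the simplicial complexes $K$ whose vertices are blocks. The associated conditional expectations satisfy $E_KE_L=E_{K\cap L}$. If $S$ is a nonempty maximal face of $K$, then the fibers of $\Omega[K]\to\Omega[K\setminus\{S\}]$ have size bounded in terms of $S$ alone. Skeleta give a chain of PSD Hopf submonoids
\[
\h^{(1)}\subset\h^{(2)}\subset\h^{(3)}\subset\cdots
\]
whose union is $\h$ and whose first term is SSD.
\end{letterthm}

The \emph{rank} of $\h$ is the least $k\ge1$ with $\h^{(k)}=\h$, or $\infty$ if there is none. Put $D(n)=\max_{m\le n}\dim\h[m]$. In Section \ref{growth} we show that the rank controls the growth of $D(n)$.

\begin{letterthm}{D}(See Theorem \ref{growth-thm}.)
Let $\h$ be PSD.
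\begin{itemize}
\item[(a)] If $\log D(n)=o(n^2)$, then $\h$ is SSD in the given basis.
\item[(b)] If $\h$ has finite rank $k\ge2$ and finitely many atoms up to isomorphism, then $\log D(n)=\Theta(n^k)$. Every $k\geq 2$ occurs.
\item[(c)] If $\h$ has infinite rank, then $\log D(n)$ grows faster than every power of $n$.
\end{itemize}
\end{letterthm}

Part (a) is a form of Zelevinsky's rigidity in which integrality is a conclusion. It covers set partitions, permutations, and any other species of at most factorial growth. Example \ref{graphs} shows that the exponent $2$ is sharp. The analogous statement for Hopf algebras is false: normalized Schur $Q$-functions form a positive self-dual basis with irrational structure constants in an algebra of subexponential growth \cite[III.8]{Mac}.

Call $\h$ \emph{elementary} if it has exactly one atom up to isomorphism, and this atom lies in degree one. Section \ref{ranktwo} determines the elementary Hopf monoids in the first range beyond Theorem D(a).

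\begin{letterthm}{E}(See Theorem \ref{classification} and Corollary \ref{five}.)
The elementary PSD Hopf monoids with $\log\dim\h[n]=o(n^3)$ are exactly the Hopf monoids $\h(C,\tau,G)$. In particular, suppose $\h$ is elementary and $\dim\h[n]\le a^{\binom n2}$ for some $a<3$ and all large $n$. Then its basis is the species of sets, graphs, tournaments, two-graphs, or oriented two-graphs. The only free parameter is the number $t$ of Example \ref{graphs}.
\end{letterthm}

Theorems B, C and D apply in every rank. We do not obtain an explicit list like that of Theorem E in rank at least three, or in rank two with several atoms.

Several of our tools come from elsewhere. Lemma \ref{shrink} and the conditional independence derived from it are the standard steps toward the Aldous--Hoover theorem \cite{Ald,Hoo,Kal}. Lemma \ref{box} is Gowers's box inequality \cite{Gow}. Its use with four-cycles goes back to Chung, Graham and Wilson \cite{CGW}; see \cite{CR} for related notions of quasirandomness. General exchangeable structures have no gaps like those of Theorem D, as the entropy estimates of Hatami and Norine \cite{HN} show. Recovering a group from non-unique amalgamation, as we do in Section \ref{ranktwo}, is in the spirit of Hrushovski's work on groupoids \cite{Hru}. The short list in Theorem E resembles Thomas's list of reducts of the random graph \cite{Tho}.

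\section{Preliminaries}\label{prelim}

\subsection{Products are isometries}

Let $I=R\sqcup R'=S\sqcup S'$, and put $A=R\cap S$, $B=R\cap S'$, $A'=R'\cap S$ and $B'=R'\cap S'$. The compatibility axiom reads
\begin{equation}\label{hopf}
\Delta_{S,S'}\nabla_{R,R'}=(\nabla_{A,A'}\otimes\nabla_{B,B'})\circ\mathrm{tw}\circ(\Delta_{A,B}\otimes\Delta_{A',B'}),
\end{equation}
where $\mathrm{tw}$ exchanges the two middle factors.

Let $\h$ be PSD, and give each $\h[I]$ the inner product for which $\rP[I]$ is orthonormal. Then $\Delta_{S,T}$ is the adjoint of $\nabla_{S,T}$. The following is essentially contained in \cite{Mar}.

\begin{lemma}\label{isometry}
Each $\nabla_{S,T}$ is an isometric embedding, and the product is commutative.
\end{lemma}

\begin{proof}
Two special cases of \eqref{hopf} are $\Delta_{S,T}(xy)=x\otimes y$ and $\Delta_{S,T}(yx)=x\otimes y$, for $x\in\h[S]$ and $y\in\h[T]$. The first gives the isometry. The second gives $\langle xy,yx\rangle=\|x\|^2\|y\|^2$, so $\|xy-yx\|=0$.
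\end{proof}

A basis element \emph{occurs} in a vector if its coefficient there is nonzero. Note that no basis element can occur in two orthogonal vectors with nonnegative coefficients.

\subsection{Atoms and integrality}

For $X\in\cS(\rQ)[I]$, let $u_X\in\h[I]$ be the product of the labels of $X$. This is a unit vector with nonnegative coefficients. A set \emph{splits} a block if it contains some but not all of its elements.

\begin{lemma}\label{atoms}
Each $\gamma\in\rP[I]$ occurs in $u_X$ for exactly one $X$. If $S\subset I$ splits a block of this $X$, then $\Delta_{S,I\setminus S}(\gamma)=0$.
\end{lemma}

\begin{proof}
If $I\ne\varnothing$ and $\gamma$ is not an atom, then $\gamma$ occurs in a product of two basis elements of smaller degree. By induction and positivity, it occurs in some $u_X$.

If $S$ splits a block of $X$, then \eqref{hopf} and the definition of an atom give $\Delta_{S,I\setminus S}(u_X)=0$. Positivity gives the same for each $\gamma$ occurring in $u_X$.

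It remains to show that $u_X\perp u_Y$ for $X\ne Y$. If the underlying partitions agree, this follows from Lemma \ref{isometry}. Otherwise, after exchanging $X$ and $Y$ if necessary, a block $S$ of $Y$ splits a block of $X$. Then $u_Y$ lies in the image of $\nabla_{S,I\setminus S}$, and $u_X$ lies in the kernel of its adjoint.
\end{proof}

\begin{theorem}\label{integral}
If the structure constants of $\h$ are integers, then $X\mapsto u_X$ is an isomorphism $\cS(\rQ)\to\rP$ taking disjoint unions to products.
\end{theorem}

\begin{proof}
A unit vector with nonnegative integer coefficients is a basis element. Apply Lemma \ref{atoms}.
\end{proof}

Since the statement concerns only integer structure constants, it holds over every field of characteristic zero.

\section{Quasirandom structures}\label{random}

\subsection{An equivalent definition}

We regard a labeled partition as the set of its labeled blocks, so that its subsets are again labeled partitions. In all our finite probability spaces, every point has positive mass.

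\begin{definition}
A \emph{random structure} on $\rQ$ assigns a finite probability space $\Omega[X]$ to each $\rQ$-labeled partition $X$, functorially in isomorphisms. It also has natural measure-preserving restriction maps $\Omega[X]\to\Omega[Y]$ for $Y\subset X$, compatible with composition. We require $\Omega[X]$ to be a point when $X$ has at most one block.

Write $E_{Y_1|\cdots|Y_r}$ for conditional expectation given the restrictions to $Y_1,\dots,Y_r$. The structure is \emph{quasirandom} if the following hold.
\begin{itemize}
\item[(Q1)] Restrictions to disjoint subsets of $X$ are independent.
\item[(Q2)] If $X=Y\sqcup Y'=Z\sqcup Z'$, then
$E_{Y|Y'}E_{Z|Z'}=E_{Y\cap Z\,|\,Y\cap Z'\,|\,Y'\cap Z\,|\,Y'\cap Z'}$.
\end{itemize}
\end{definition}

Given a random structure satisfying (Q1), put
\[
\h_\Omega[I]=\bigoplus_{X\in\cS(\rQ)[I]}L^2(\Omega[X]),
\]
with the orthonormal basis of normalized indicator functions $1_\gamma/\sqrt{p(\gamma)}$. The product of $f\in L^2(\Omega[Y])$ and $g\in L^2(\Omega[Z])$ is the function $\gamma\mapsto f(\gamma|_Y)g(\gamma|_Z)$ on $\Omega[Y\sqcup Z]$. The coproduct is the adjoint map. The structure constants are those of \eqref{constants}.

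\begin{theorem}\label{dictionary}
The assignment $\Omega\mapsto\h_\Omega$ is a bijection, up to isomorphism, from quasirandom structures on $\rQ$ to PSD Hopf monoids with atoms $\rQ$.
\end{theorem}

\begin{proof}
Suppose $\Omega$ satisfies (Q1). The product of $\h_\Omega$ is associative, commutative, unital and isometric. Compose \eqref{hopf} with $\nabla_{S,S'}$ on the left and with $\Delta_{R,R'}$ on the right. Since these maps are injective and surjective respectively, \eqref{hopf} is equivalent to
\[
(\nabla_{S,S'}\Delta_{S,S'})(\nabla_{R,R'}\Delta_{R,R'})=\nabla_{A,A',B,B'}\Delta_{A,A',B,B'}.
\]
On the summand indexed by $X$, both sides vanish if $R$ or $S$ splits a block. Otherwise the identity is (Q2). So $\h_\Omega$ is a PSD Hopf monoid exactly when $\Omega$ is quasirandom. Its atoms come from the partitions with one block, and $u_X$ is the constant function $1$ on $\Omega[X]$. Hence $\Omega$ can be recovered from $\h_\Omega$.

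Conversely, let $\h$ be PSD. Let $\Omega[X]$ be the set of basis elements occurring in $u_X$, with masses $p(\gamma)=\langle u_X,\gamma\rangle^2$. If $X=Y\sqcup Z$, then
\[
u_X=u_Yu_Z=\sum_{\alpha\in\Omega[Y],\ \beta\in\Omega[Z]}\sqrt{p(\alpha)p(\beta)}\;\alpha\beta .
\]
The vectors $\alpha\beta$ are orthonormal and nonnegative, so each $\gamma\in\Omega[X]$ occurs in exactly one of them. Define $(\gamma|_Y,\gamma|_Z)$ to be the corresponding pair $(\alpha,\beta)$. Associativity and commutativity show that these restrictions are compatible with composition. Comparing coefficients gives \eqref{constants}, and the equation $\|\alpha\beta\|=1$ gives (Q1). By Lemma \ref{atoms} we have $\h\cong\h_\Omega$, and (Q2) follows from the first paragraph.
\end{proof}

\begin{proposition}\label{examples}
The switching classes of a datum $(C,\tau,G)$ form a quasirandom structure. So do uniformly random $k$-uniform hypergraphs, for each $k\ge2$.
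\end{proposition}

\begin{proof}
In both cases the blocks are single points, and (Q1) is clear. Functions of a switching class are $G^I$-invariant functions of a coloring. For $I=Y\sqcup Y'$, the functions of the two restrictions are the invariant functions that ignore the edges between $Y$ and $Y'$. Averaging over the colors of a set of edges commutes with $G^I$. So $E_{Y|Y'}$ averages over the edges between $Y$ and $Y'$, and (Q2) follows. The argument for hypergraphs is the same, with no group.
\end{proof}

\subsection{Infinitely many blocks}

Fix a quasirandom structure $\Omega$. Let $\UU$ be a countable set of disjoint labeled blocks containing infinitely many isomorphic copies of each atom. We call its elements \emph{vertices}. A subset of $\UU$ is \emph{ample} if it also contains infinitely many copies of each atom.

By Kolmogorov's extension theorem, one probability space carries compatible random elements $\omega_X\in\Omega[X]$ for all finite $X\subset\UU$. For any $N\subset\UU$, let $\cF_N$ be the $\sigma$-algebra generated by the $\omega_X$ with $X\subset N$, and let $E_N$ be its conditional expectation. We ignore null sets, and write $f\in\cF$ to say that $f$ is bounded and $\cF$-measurable.

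An isomorphism $N\to N'$ of families of labeled blocks carries each $f\in\cF_N$ to a \emph{copy} in $\cF_{N'}$. This operation preserves products and expectations.

\begin{lemma}\label{squares}
For all $Y,Z\subset\UU$ we have $E_YE_Z=E_{Y\cap Z}$.
\end{lemma}

\begin{proof}
By martingale convergence, we may assume that $Y$ and $Z$ lie in a finite set $X$. Put $Y'=X\setminus Y$ and let $f\in\cF_Z$. By (Q2) and (Q1), we have $E_{Y|Y'}f=E_{Y\cap Z|Y'\cap Z}f$. Now apply $E_Y$. Since $\cF_{Y'\cap Z}$ is independent of $\cF_Y$, the result is $\cF_{Y\cap Z}$-measurable.
\end{proof}

\begin{lemma}\label{box}
Let $N,S_1,\dots,S_k,S_1',\dots,S_k'$ be disjoint sets of vertices, with $S_i'$ a copy of the finite set $S_i$, and put $S=\bigcup S_i$. Let $g\in\cF_{S\cup N}$ and $u_i\in\cF_{(S\setminus S_i)\cup N}$ with $|u_i|\le1$. For $J\subset\{1,\dots,k\}$, let $g^J$ be the copy of $g$ obtained by replacing $S_i$ with $S_i'$ for all $i\in J$. Then
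\[
\bigl|\EE[g\,u_1\cdots u_k]\bigr|^{2^k}\le\EE\prod_Jg^J .
\]
\end{lemma}

\begin{proof}
Put $w=gu_2\cdots u_k$, and let $w'$ be its copy with $S_1$ replaced by $S_1'$. The Cauchy--Schwarz inequality and Lemma \ref{squares} give
\[
|\EE[wu_1]|^2\le\|E_{(S\setminus S_1)\cup N}\,w\|^2=\EE[ww'].
\]
This settles $k=1$. In general $ww'$ is a product of the original form, with $k-1$ in place of $k$ and with $N\cup S_1\cup S_1'$ in place of $N$. Now use induction.
\end{proof}

\subsection{Simplicial complexes}

A \emph{complex} is a finite nonempty family of finite subsets of $\UU$ that is closed under taking subsets. Write $\langle S\rangle$ for the complex of all subsets of $S$, and $\partial S$ for the complex of proper subsets when $S\neq\varnothing$. If $M$ is ample and avoids the vertices of $K$, put
\[
\cF_K^M=\bigvee_{S\in K}\cF_{S\cup M},
\]
and let $E_K^M$ be the corresponding conditional expectation.

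\begin{lemma}\label{shrink}
Let $K$ be a complex on a finite set $I$, and let $M'\subset M$ be ample sets disjoint from $I$. Then $E_K^Mf=E_K^{M'}f$ for all $f\in\cF_{I\cup M'}$.
\end{lemma}

\begin{proof}
We may assume that $f\in\cF_{I\cup M_0}$ with $M_0\subset M'$ finite. Some isomorphism $I\cup M'\to I\cup M$ fixes $I\cup M_0$. It carries $E_K^{M'}f$ to $E_K^Mf$, so these have the same norm. As the first is an orthogonal projection of the second, they are equal.
\end{proof}

The $\sigma$-algebras $\cF_K^M$ are typically infinite. The next theorem removes the auxiliary set $M$.

\begin{theorem}\label{complexes}
Each complex $K$, with vertex set $I$, has a finite $\sigma$-algebra $\cF_K\subset\cF_I$, natural in isomorphisms, with $\cF_{\langle I\rangle}=\cF_I$. The conditional expectations $E_K$ have the following properties.
\begin{itemize}
\item[(a)] $E_Kf=E_K^Mf$ whenever $J\supset I$ is finite, $f\in\cF_J$, and $M$ is ample and disjoint from $J$.
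\item[(b)] $E_KE_L=E_{K\cap L}$.
\item[(c)] $\cF_{K\cup L}=\cF_K\vee\cF_L$ if $K$ and $L$ have no common vertex.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f\in\cF_I$, and split $M$ into two ample sets $M_1$ and $M_2$. By Lemma \ref{shrink}, $E_K^Mf$ is measurable for both $\cF_{I\cup M_1}$ and $\cF_{I\cup M_2}$. By Lemma \ref{squares}, it is then $\cF_I$-measurable. It does not depend on $M$, since two choices can both be compared with their union. So $\cF_K=\cF_I\cap\cF_K^M$ is canonical, and (a) holds for $J=I$. For larger $J$ we have $E_K^Mf=E_K^ME_{I\cup M}f=E_K^ME_If$.

For (b), it suffices by (a) to prove $E_L^ME_K^M=E^M_{K\cap L}$. List the faces of $K$ outside $L$ as $S_1,\dots,S_m$, in order of increasing size. Put $K_j=(K\cap L)\cup\{S_1,\dots,S_j\}$ and $L_j=L\cup K_{j-1}$. If $V$ is the set of vertices of $L_j$ outside $S_j$, then
\[
\cF^M_{\partial S_j}\subset\cF^M_{L_j}\subset\cF^{M\cup V}_{\partial S_j}.
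\]
So Lemma \ref{shrink} gives $E^M_{L_j}f=E^M_{\partial S_j}f$ for $f\in\cF_{S_j\cup M}$. Multiplying by functions in $\cF^M_{K_{j-1}}$, we see that $E^M_{L_j}$ maps $L^2(\cF^M_{K_j})$ into $L^2(\cF^M_{K_{j-1}})$. Since $E^M_L=E^M_LE^M_{L_j}$, descending induction on $j$ proves (b).

For (c), let $A$ and $B$ be the two vertex sets, and let $f\in\cF_{A\cup B}$ satisfy $E_{A|B}f=0$. Take new copies $A'$ and $B'$, and an ample set $M$ avoiding all four sets. For $u\in\cF_{A\cup M}$ and $v\in\cF_{B\cup M}$ bounded by $1$, Lemma \ref{box} gives
\[
|\EE[fuv]|^4\le\EE\bigl[\,f(A,B)f(A',B')\cdot f(A,B')f(A',B)\,\bigr].
\]
The two pairs of factors are fixed by $E_{A\cup B|A'\cup B'}$ and $E_{A\cup B'|A'\cup B}$ respectively. By (Q2), we may replace the first pair by its image under $E_{A|B|A'|B'}$, which is zero by (Q1). Thus $f$ is orthogonal to $\cF^M_{\langle A\rangle\cup\langle B\rangle}$. It follows that $\cF_{K\cup L}\subset\cF_A\vee\cF_B$. Finally, for $f\in\cF_A$ and $g\in\cF_B$, two applications of (b) give
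\[
E_{K\cup L}(fg)=E_{K\cup L}E_{K\cup\langle B\rangle}(fg)=E_{K\cup L}(g\,E_Kf)=E_Kf\cdot E_Lg.\qedhere
\]
\end{proof}

Let $\Omega[K]$ be the probability space of minimal non-null events of $\cF_K$, and let $\omega_K$ be its random element. There are restriction maps for subcomplexes. Part (b) says that $\omega_K$ and $\omega_L$ are conditionally independent given $\omega_{K\cap L}$. Part (c) shows that isolated vertices do not affect $\Omega[K]$.

Write $X^{(k)}$ for the complex of subsets of $X$ with at most $k$ elements.

\begin{corollary}\label{tower}
For $k\ge1$, the spaces $\Omega[X^{(k)}]$ form a quasirandom structure. The corresponding PSD Hopf monoids $\h^{(k)}$ form an increasing chain of Hopf submonoids of $\h_\Omega$, with union $\h_\Omega$. The first is SSD with basis $\cS(\rQ)$.
\end{corollary}

\begin{proof}
Axiom (Q1) is inherited. By Theorem \ref{complexes}(c), the operator playing the role of $E_{Y|Y'}$ is $E_{Y^{(k)}\cup Y'^{(k)}}$, so (Q2) follows from part (b). The inclusions $L^2(\Omega[X^{(k)}])\subset L^2(\Omega[X])$ respect products. They respect coproducts because $E_{Y|Y'}E_{X^{(k)}}=E_{Y^{(k)}\cup Y'^{(k)}}$. Lastly, $\Omega[X^{(1)}]$ is a point, and $X^{(k)}=\langle X\rangle$ for $k\ge|X|$.
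\end{proof}

\section{Structure of positively self-dual Hopf monoids}\label{growth}

\subsection{Adding one face}

Fix a nonempty finite set $S\subset\UU$. If $S$ is a maximal face of $K$, put $K^-=K\setminus\{S\}$, and let $c(K)$ be the largest size of a fiber of $\Omega[K]\to\Omega[K^-]$.

Let $T=\{s':s\in S\}$ be a disjoint copy of $S$. The \emph{octahedron} $O(T)$ is the complex of subsets of $S\cup T$ containing no pair $\{s,s'\}$. For disjoint copies $T_1,T_2,\dots$ of $S$, put $O_a=O(T_a)$ and $\Theta_m=O_1\cup\dots\cup O_m$. Then $S$ is a maximal face of $\Theta_m$.

\begin{theorem}\label{bounded}
The numbers $c(K)$, over all complexes $K$ having $S$ as a maximal face, have a finite maximum $c_S$. It is attained by $K=\Theta_m$ for some $m$.
\end{theorem}

\begin{proof}
Fix $K$, and let $V$ be its set of vertices outside $S$. Choose copies $T,T_1,T_2,\dots$ of $S$ and an ample set $M'$, all disjoint from each other and from $S\cup V$. Put
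\[
M=M'\cup\bigcup_aT_a,\qquad
\cB=\cF^M_{\partial S},\qquad
\cL=\cF^{M\cup V}_{\partial S},\qquad
\cC=\cB\vee\bigvee_a\cF_{O_a}.
\]

We begin with an observation. Let $L$ have $S$ as a maximal face, and suppose its other vertices form a set $W\subset M$. Then
\begin{equation}\label{visible}
\EE[f\mid\cB]=E_{L^-}f\qquad\text{for }f\in\cF_L .
\end{equation}
Indeed, $\cB=\cF_H^{M\setminus W}$, where $H$ consists of the subsets of $S\cup W$ not containing $S$. Since $H\cap L=L^-$, Theorem \ref{complexes} applies. The same holds for $\cL$ when $W\subset M\cup V$.

\medskip
\emph{Step 1. Given $\cB$, the sequence $\zeta=(\omega_{O_1},\omega_{O_2},\dots)$ takes a bounded number of values.}

Let $f_1$ be the indicator of a point of $\Omega[O_1]$, and let $f_a$ be its copy on $O_a$. For $a\ne b$ put
\[
d_{ab}=\EE[(f_a-f_b)^2\mid\cB].
\]
By \eqref{visible}, these variables are copies of one function in $\cF_{S\cup T_1\cup T_2}$. So there is a constant $\delta>0$ such that always $d_{ab}=0$ or $d_{ab}\ge\delta$. The condition $d_{ab}=0$ defines a $\cB$-measurable random equivalence relation $a\sim b$, and $f_a=f_b$ on the event $a\sim b$.

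By Lemma \ref{squares}, the events $a\sim b$ for $b\ne a$ are conditionally independent given $\cF_{S\cup T_a}$. They have a common conditional probability $\pi_a$, whose values lie in a finite set independent of $a$. By the law of large numbers, the class of $a$ has density $\pi_a$. If $\pi_a=0$, the class is $\{a\}$.

We claim that $\pi_a>0$ almost surely. Since $f_1\in\cF^{M'}_{O_1}\subset\cF_{S\cup M'}\vee\cB$, for each $\epsilon>0$ there is a finite $\sigma$-algebra $\cA\subset\cF_{S\cup M'}$ such that $g_a=\EE[f_a\mid\cA\vee\cB]$ satisfies $\|f_a-g_a\|^2\le\epsilon$ for $a=1$. Permuting the $T_a$ shows that this holds for all $a$. Write $g_a=\sum_At_{a,A}1_A$, where $A$ runs over the minimal events of $\cA$ and the $t_{a,A}\in[0,1]$ are $\cB$-measurable.

Call $a$ \emph{good} if $\EE[(f_a-g_a)^2\mid\cB]<\delta/9$. This fails with probability at most $9\epsilon/\delta$. Cover the cube of possible vectors $(t_{a,A})_A$ by finitely many boxes of side $\sqrt\delta/3$. If two good indices have vectors in the same box, then $d_{ab}<\delta$, so $a\sim b$. Hence the number of good indices with $\pi_a=0$ is at most the number of boxes. Taking expectations gives $\Pr[\pi_1=0]\le9\epsilon/\delta$, and the claim follows.

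Thus the densities of the classes are bounded below, and the number of classes is at most some constant $r$. Given $\cB$, the sequence $(f_a)$ is determined by its values at the least element of each class, so it takes at most $2^r$ values. As $\Omega[O_1]$ is finite, Step 1 follows.

Let $c_S$ be the least integer that almost surely bounds the number of values of $\zeta$ given $\cB$. By \eqref{visible}, it is determined by the spaces $\Omega[\Theta_m]$ and their restriction maps. So it does not depend on $K$, and $c_S\le c(\Theta_m)$ for some $m$.

\medskip
\emph{Step 2. We have $\cF_K\subset\cC\vee\cL$.}

Let $f\in\cF_K$, and let $\phi\in\cF_{S\cup M}$ satisfy $\EE[\phi\mid\cC]=0$. We first show that
\begin{equation}\label{orthogonal}
\EE[f\phi u]=0\qquad\text{for all }u\in\cL .
\end{equation}
We may assume that $u=\prod_{s\in S}u_s$, with $u_s\in\cF_{(S\setminus\{s\})\cup M\cup V}$ bounded by $1$. Apply Lemma \ref{box} to $f\phi$, doubling each vertex of $S$ by its copy in $T$. It is enough to prove that
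\[
\Lambda=\EE\Bigl[\prod_Jf^J\prod_J\phi^J\Bigr]
\]
is zero. The second product lies in $\cF^M_{O(T)}$. By Theorem \ref{complexes}(a), we may therefore replace the first product by its image $F$ under $E_{O(T)}$.

For finite $M_0\subset M$, put $\psi=E_{S\cup M_0}\phi$ and $\Lambda_\psi=\EE[F\prod_J\psi^J]$. As $M_0$ increases to $M$, we have $\psi\to\phi$ in $L^2$ with a uniform bound, so $\Lambda_\psi\to\Lambda$. Replace $T$ by a set $T_a$ disjoint from $M_0$. This leaves $\Lambda_\psi$ and $\psi$ unchanged, turns $F$ into a function in $\cF_{O_a}$, and turns each $\psi^J$ with $J\ne\varnothing$ into a function in $\cB$. Hence $\Lambda_\psi=\EE[\psi w]$ for some $w\in\cC$, bounded independently of $M_0$. Since $\EE[\phi w]=0$, we get $\Lambda_\psi\to0$. This proves \eqref{orthogonal}.

We also have $\EE[\phi\mid\cC\vee\cL]=0$. Indeed, for $w\in\cC$, Lemma \ref{shrink} gives $\EE[\phi w\mid\cL]=\EE[\phi w\mid\cB]=0$. So $f_0=f-\EE[f\mid\cC\vee\cL]$ is orthogonal to all the products $\phi u$. It is also orthogonal to all products $wu$ with $w\in\cC$. These two kinds of products span a dense subspace of $L^2(\cF_{S\cup M}\vee\cL)$. That space contains $f_0$, because $\cF_K\subset\cF_K^M$ and $S$ is the only face of $K$ containing $S$. Hence $f_0=0$.

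\medskip
By Step 2, $\omega_K$ is a function of $\cL$ and $\zeta$. By Lemma \ref{shrink}, $\zeta$ has the same conditional law given $\cL$ as given $\cB$. So $\omega_K$ takes at most $c_S$ values given $\cL$. By \eqref{visible} for $\cL$, these values form the fiber over $\omega_{K^-}$. Thus $c(K)\le c_S$.
\end{proof}

\subsection{Rates of growth}

\begin{theorem}\label{growth-thm}
Let $\h$ be PSD and let $k\ge2$.
\begin{itemize}
\item[(i)] If $\h\ne\h^{(k-1)}$, then there is $\kappa>0$ such that $\log D(n)\ge\kappa n^k$ for all large $n$.
\item[(ii)] If $\h$ has finitely many atoms up to isomorphism, then $\log\dim\h^{(k)}[n]=O(n^k)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), choose $X$ with $\cF_X\ne\cF_{X^{(k-1)}}$, and add the missing faces in order of increasing size. At some stage we reach a complex $K$, with a maximal face $S$ of size at least $k$, such that $\cF_K\ne\cF_{K^-}$. The conditional entropy $\eta=H(\omega_K\mid\omega_{K^-})$ is then positive.

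Make $m$ copies of each vertex of $S$, keeping the other vertices of $K$ fixed. Each of the $m^{|S|}$ ways of choosing one copy of every vertex of $S$ gives a copy $K_a$ of $K$, with a maximal face $S_a$. This face belongs to no other $K_b$. So the complex $L_a=K_a^-\cup\bigcup_{b\ne a}K_b$ meets $K_a$ in $K_a^-$, and Theorem \ref{complexes}(b) gives $H(\omega_{K_a}\mid\omega_{L_a})=\eta$. Let $Y$ be the set of all the vertices used. By the chain rule,
\[
\log|\Omega[Y]|\ge H(\omega_Y)\ge\sum_aH(\omega_{K_a}\mid\omega_{L_a})\ge\eta m^k.
\]
Since $Y$ is a labeled partition of a set of size $O(m)$, part (i) follows.

For (ii), there are only finitely many isomorphism types of nonempty sets $S$ with at most $k$ vertices. Let $c$ bound the corresponding numbers $c_S$. If $X$ has at most $n$ blocks, adding faces one at a time gives $|\Omega[X^{(k)}]|\le c^{n^k}$. The number of labeled partitions of an $n$-set is $\exp O(n\log n)$.
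\end{proof}

Theorem D follows. For part (a), take $k=2$ in (i) to get $\h=\h^{(1)}$; then each $\Omega[X]$ is a point, so each $u_X$ is a basis element. For the last assertion of part (b), the Hopf monoid of $k$-uniform hypergraphs has dimensions $2^{\binom nk}$, and so has rank $k$.

\section{Elementary Hopf monoids of rank two}\label{ranktwo}

Throughout this section $\h$ is elementary and $\h=\h^{(2)}$. Vertices are now just points, and the relevant complexes are graphs. If $K_I$ is the complete graph on $I$, then $\Omega[K_I]=\Omega[I]$. Let $c$ be the number $c_S$ of Theorem \ref{bounded} for $|S|=2$.

\subsection{The set of colors}

For graphs $K,L$ and $\lambda\in\Omega[L]$, let $\Phi_K(\lambda)$ be the set of extensions of $\lambda$ to $L\cup K$, with its conditional probability measure. If $K$ has $r$ edges, then $|\Phi_K(\lambda)|\le c^r$. Theorem \ref{complexes}(b) has two consequences.
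\begin{itemize}
\item Elements of $\Omega[K]$ and $\Omega[L]$ that agree on $K\cap L$ have a common extension.
\item If $L\subset L'$ and $L'\cap K=L\cap K$, and $\lambda'\in\Omega[L']$ extends $\lambda$, then restriction $\Phi_K(\lambda')\to\Phi_K(\lambda)$ is measure-preserving, hence surjective.
\end{itemize}
Call $\lambda$ \emph{saturated for $K$} if all the maps in the second statement are bijective. Every $\lambda$ has a saturated extension: choose $\lambda'$ with $|\Phi_K(\lambda')|$ as large as possible. Saturation passes to further extensions of this kind. If $e$ is an edge outside $L$ with both ends in $L$, and $|\Phi_e(\lambda)|=c$, then $\lambda$ is saturated for $e$.

For a graph $K$, let $C^K$ denote the space of colorings of its edges, as in Example \ref{switching}.

\begin{proposition}\label{colors}
There are a probability space $C$ with $c$ points, a measure-preserving involution $\tau$ of $C$, and measure-preserving maps $w_K:C^K\to\Omega[K]$ for all graphs $K$. These maps commute with isomorphisms and restrictions, and they have the following property.
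\begin{itemize}
\item[$(*)$] Let $K\subset K'$ and $x\in C^K$. If $x'$ is a random extension of $x$ to $K'$, then $w_{K'}(x')$ is distributed as a random extension of $w_K(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{bounded} with $S=\{i,j\}$, there are a graph $\Theta=\Theta_m$ and an element $\theta\in\Omega[\Theta^-]$ with $|\Phi_{ij}(\theta)|=c$. The graph $\Theta^-$ consists of $m$ internally disjoint paths of length three from $i$ to $j$. In particular, the sets $N_1$ and $N_2$ of neighbors of $i$ and $j$ in $\Theta^-$ are disjoint. Put $N=N_1\sqcup N_2$, and write $\St(v,N')$ for the star with center $v$ and leaves $N'$.

Choose a finite set $M\supset N$, not containing $i$ or $j$, and an element $\mu\in\Omega[K_M]$ that agrees with $\theta$ on $K_M\cap\Theta^-$. By enlarging $M$, we can make $\mu$ saturated for both $\St(v,N)$ and $\St(v,N_2)$, where $v\notin M$. Let $\nu$ be a common extension of $\mu$ and $\theta$ to
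\[
K_M\cup\Theta^-=K_M\cup\St(i,N_1)\cup\St(j,N_2).
\]
Restrict $\nu$ to $K_M\cup\St(i,N_1)$ and to $K_M\cup\St(j,N_2)$, and rename both centers $v$. The two resulting elements have a common extension $\sigma$ to $K_M\cup\St(v,N)$.

For a finite set $I$ disjoint from $M$, put $L_I=K_M\cup\bigcup_{v\in I}\St(v,N)$. By saturation for $\St(v,N)$, there is a unique $\sigma_I\in\Omega[L_I]$ that extends $\mu$ and restricts to a copy of $\sigma$ at every $v\in I$. Uniqueness makes $\sigma_I$ invariant under permutations of $I$. By saturation for $\St(j,N_2)$, the element $\sigma_{\{i,j\}}$ extends $\nu$, and hence extends $\theta$. Therefore
\[
C=\Phi_{ij}(\sigma_{\{i,j\}})
\]
has $c$ points. Exchanging $i$ and $j$ defines $\tau$.

Let $K$ be a graph with vertex set $I$. The element $\sigma_e$ is saturated for each edge $e$ of $K$. So adding the edges one at a time identifies $\Phi_K(\sigma_I)$ with $C^K$ as probability spaces. Let $w_K$ be the restriction map from $\Phi_K(\sigma_I)$ to $\Omega[K]$. These maps commute with isomorphisms and restrictions.

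To prove $(*)$, add isolated vertices so that $K$ and $K'$ have the same vertex set $I$. Then $(L_I\cup K)\cap K'=K$, so $(*)$ is Theorem \ref{complexes}(b). Taking $K$ to have no edges shows that $w_{K'}$ is measure-preserving.
\end{proof}

We often omit the subscript of $w$. Let $e$ be a pair of vertices of a graph $L$ that is not an edge. Call $y\in C^L$ \emph{rich for $e$} if $|\Phi_e(w(y))|=c$. By $(*)$, the map $t\mapsto w(y,t)$ is then a measure-preserving bijection $C\to\Phi_e(w(y))$. Some coloring of $\Theta^-$ is rich for $ij$, since $w_{\Theta^-}$ is surjective.

\subsection{The switching group}

A \emph{recoloring} of a set $U$ is a family $\gamma=(\gamma_{ij})$ of measure-preserving permutations of $C$, indexed by the ordered pairs of distinct points of $U$, with $\gamma_{ji}=\tau\gamma_{ij}\tau$. It acts on colorings edge by edge. Call $\gamma$ \emph{admissible} if $w(\gamma x)=w(x)$ for every coloring $x$ of a finite graph in $U$. Admissible recolorings form a compact group, and admissibility is preserved by restriction and relabeling.

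\begin{lemma}\label{transitive}
Let $U$ be countably infinite, and let $K$ be a finite graph in $U$. If $w_K(x)=w_K(x')$, then $x'=\gamma x$ for some admissible recoloring $\gamma$ of $U$.
\end{lemma}

\begin{proof}
By K\"onig's lemma, it suffices to find such a recoloring on each finite set $J\subset U$ containing the vertices of $K$. Attach a copy of $\Theta^-$ to each pair $e$ in $J$, using new interior vertices each time, and let $L$ be the union of these copies. Choose $y\in C^L$ rich for every $e$. By $(*)$, there is $y'\in C^L$ with $w(x,y)=w(x',y')$.

Then $\lambda=w(y)=w(y')$ is saturated for every $e$. Define $\gamma_e$ by the equation $w(y,t)=w(y',\gamma_et)$ for $t\in C$. This gives a recoloring of $J$ with $\gamma x=x'$. By saturation, an extension of $\lambda$ to $L\cup K_J$ is determined by its restrictions to the graphs $L\cup e$. So $w(y,z)=w(y',\gamma z)$ for every $z\in C^{K_J}$. Restricting to $K_J$ shows that $\gamma$ is admissible.
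\end{proof}

For a permutation $g$ of $C$, let $[g]_i$ be the recoloring with $\gamma_{ij}=g$ for all $j\ne i$ that is trivial on the edges not containing $i$.

\begin{lemma}\label{rigid}
Let $\gamma$ be an admissible recoloring of a countably infinite set.
\begin{itemize}
\item[(a)] If $\gamma$ fixes a coloring that is rich for $e$, then $\gamma_e=1$.
\item[(b)] If $\gamma$ is trivial on all but finitely many edges, then $\gamma=1$.
\item[(c)] If $\gamma$ is trivial on the edges not containing $i$, then $\gamma=[g]_i$ for some $g$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we have $w(y,\gamma_et)=w(\gamma y,\gamma_et)=w(y,t)$, and $w(y,\cdot)$ is injective. For (b), attach to any edge $e$ a copy of $\Theta^-$ whose interior vertices meet no edge on which $\gamma$ is nontrivial, and apply (a). For (c), let $\gamma'$ be obtained from $\gamma$ by exchanging two vertices $j,j'\ne i$. Then $\gamma^{-1}\gamma'$ is trivial outside the edges $ij$ and $ij'$. So $\gamma_{ij}=\gamma_{ij'}$ by (b).
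\end{proof}

Let $G$ be the group of all $g$ such that $[g]_i$ is admissible on a countably infinite set. For $g,g'\in G$, the commutator of $[g]_i$ and $[g']_j$ is trivial outside the edge $ij$. By Lemma \ref{rigid}(b), $g$ commutes with $\tau g'\tau$. Thus $(C,\tau,G)$ is a switching datum.

\begin{lemma}\label{local}
Let $\gamma$ be an admissible recoloring of a countably infinite set $U$, and let $I\subset U$ be finite. Then there are $g_i\in G$ with $\gamma_{ij}=g_i\bar g_j$ for all distinct $i,j\in I$.
\end{lemma}

\begin{proof}
Let $B$ be a countably infinite set disjoint from $U$, and let $B_0\subset B$ be finite. Choose a coloring $y$ of a finite graph in $U$ that is rich for all pairs in $I$. Choose a coloring $z$ of a finite graph in $B$ that is rich for all pairs in $B_0$.

The two graphs have no common vertex, so Theorem \ref{complexes}(c) gives $w(y,z)=w(\gamma y,z)$. By Lemma \ref{transitive}, some admissible recoloring $\beta$ of $U\cup B$ satisfies $\beta y=\gamma y$ and $\beta z=z$. By Lemma \ref{rigid}(a), $\beta$ agrees with $\gamma$ on $I$ and is trivial on $B_0$. By compactness, we may choose $\beta$ to agree with $\gamma$ on $I$ and to be trivial on all of $B$.

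For $i\in I$, Lemma \ref{rigid}(c) shows that $\beta$ restricts on $\{i\}\cup B$ to $[g_i]_i$ for some $g_i\in G$. On $I\cup B$, the admissible recoloring $\beta\prod_{i\in I}[g_i]_i^{-1}$ is trivial outside the edges within $I$. It is therefore trivial, by Lemma \ref{rigid}(b).
\end{proof}

\begin{theorem}\label{classification}
For an elementary PSD Hopf monoid $\h$, the following are equivalent.
\begin{itemize}
\item[(a)] $\log\dim\h[n]=o(n^3)$.
\item[(b)] $\h$ has rank at most two.
\item[(c)] $\h\cong\h(C,\tau,G)$ for some switching datum.
\end{itemize}
In this case $|C|^{\binom n2}|G|^{-n}\le\dim\h[n]\le|C|^{\binom n2}$.
\end{theorem}

\begin{proof}
Counting orbits gives the displayed bounds for $\h(C,\tau,G)$, so (c) implies (a). Theorem \ref{growth-thm}(i) shows that (a) implies (b).

Assume (b), and let $(C,\tau,G)$ be the datum constructed above. By the definition of $G$, the map $w_{K_I}$ is constant on the orbits of $G^I$. By Lemmas \ref{transitive} and \ref{local}, each of its fibers is a single orbit. So $w_{K_I}$ identifies $\Omega[I]$ with the space of switching classes. This identification respects measures, bijections and restrictions. Now apply Theorem \ref{dictionary}.
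\end{proof}

\begin{corollary}\label{five}
Suppose $\h$ is elementary and $\dim\h[n]\le a^{\binom n2}$ for some $a<3$ and all large $n$. Then $\h$ is the exponential Hopf monoid, or one of the Hopf monoids of Example \ref{graphs}, or the Hopf monoid of uniformly random tournaments, two-graphs, or oriented two-graphs.
\end{corollary}

\begin{proof}
Theorem \ref{classification} gives a datum with $|C|\le2$. If $|C|=1$, then every $\h[I]$ is one-dimensional and we have the exponential Hopf monoid. If $|C|=2$, then each of $\tau$ and $G$ is either trivial or exchanges the two colors. When both are trivial we get Example \ref{graphs}. In the other three cases the measure on $C$ must be uniform. These cases give tournaments, switching classes of graphs, and switching classes of tournaments. The last two are the two-graphs and the oriented two-graphs \cite{Cam}.
\end{proof}

\end{document}
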